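\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newcommand{\n}{\mathbb{N}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{The spectral characterization of subdivided graphs is decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lollipops, T-shape trees, theta graphs and dumbbells are the subdivisions of a few small graphs. Which of them are determined by their spectrum has been studied one family at a time. We treat all such families at once. For any graph, the cospectral mates of all its subdivisions form finitely many linear families, and an algorithm computes them. This holds for the adjacency matrix, the Laplacian, the signless Laplacian and the adjacency matrix of the complement. We then prove that almost all subdivisions of any connected graph are determined by their Laplacian spectrum, and also by their adjacency spectrum if the maximum degree is at most $3$.
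\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, $A$ its adjacency matrix and $D$ its diagonal matrix of degrees. We consider four spectra: those of $A$, of the Laplacian $D-A$, of the signless Laplacian $D+A$ and of the adjacency matrix of the complement. For each of them, a \emph{mate} of $G$ is a graph cospectral with $G$ and not isomorphic to it, and $G$ is \emph{determined by its spectrum} (DS) if it has no mate.

Van Dam and Haemers \cite{DH} asked which graphs are DS. Their conjecture that almost all graphs are DS is open; see \cite{KK,X} for recent progress. Many of the exact answers concern graphs made of a bounded number of paths. Odd lollipops are DS \cite{HLZ}, and so are even lollipops, by a long case analysis of Boulet and Jouve \cite{BJ}. A T-shape tree is DS unless its arms have lengths $l,l,2l-2$ \cite{WX}. Other papers deal with theta graphs \cite{RBT}, dumbbells \cite{WBHL}, H-shape trees \cite{CWBB}, complements of paths \cite{DoH} and the Laplacian spectrum of starlike trees \cite{OT}. Each shape has needed its own proof, because every graph is a possible mate.

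In this paper we prove the following for an arbitrary graph $G_0$.
\begin{itemize}
\item For each of the four spectra, the pairs formed by a subdivision of $G_0$ and one of its mates make up finitely many families, in which the path lengths are affine functions of integer parameters. These families can be computed from $G_0$ (theorem \ref{main}). So one can decide whether all the subdivisions are DS, and list the exceptions if they are not.
\item For the first three spectra, if $G_0$ has $k\geq2$ edges and no isolated vertex, it is enough to test the subdivisions with at most $k^{Ck^2}$ vertices, where $C$ is an absolute constant (theorem \ref{test}).
\item If $G_0$ is connected, almost all its subdivisions are determined by their Laplacian spectrum (theorem \ref{lap}). The same holds for the adjacency spectrum if $G_0$ also has maximum degree at most $3$ (theorem \ref{adj}).
\end{itemize}

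The closest earlier algorithm we know is that of Cvetkovi\'c and Gutman \cite{CG}, who reduced cospectrality to a linear Diophantine system for graphs of spectral radius at most $2$. The substitution $x=z+z^{-1}$, followed by a comparison of exponents, has been used for particular shapes, for instance in \cite{RBT}. McKee and Smyth \cite{MS} use it to study limits as paths become long. The last item is related to the theorem of Gutkin and Smilansky \cite{GuS} that the spectrum distinguishes simple metric graphs with rationally independent lengths from each other; see also the finiteness theorem of Rueckriemen \cite{R} for leafless metric graphs. Here nothing is assumed about the mate.

Section \ref{basic} bounds the shape of a mate and computes the characteristic polynomial of a subdivision. Section \ref{decide} gives the algorithm and the finite test. Section \ref{generic} shows that the exceptions are rare.

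We end with some notation. We write $\n=\{0,1,2,\dots\}$, $d_v$ for the degree of $v$ and $J$ for an all-ones matrix. A \emph{frame} is a finite multigraph $H=(V,E)$, loops allowed, and we put $m=|E|$. Primed letters refer to a second frame $H'$. Given positive integers $\ell=(\ell_e)_{e\in E}$, we obtain $H(\ell)$ by replacing each edge $e$ with a path of length $\ell_e$, called a \emph{thread}. We always require $\ell$ to be \emph{admissible}, meaning that $H(\ell)$ is simple: $\ell_e\geq3$ for a loop, and $\ell_e+\ell_f\geq3$ for parallel edges. If $H(\ell)$ has $n$ vertices, it has $n+m-|V|$ edges.

A frame is \emph{reduced} if every vertex of degree $2$ carries a loop, and so stands for a component which is a cycle. Every graph is of the form $H(\ell^0)$ with $H$ reduced, and its subdivisions are the $H(\ell)$ with $\ell\geq\ell^0$. For reduced frames, $H(\ell)\cong H'(\ell')$ if and only if some isomorphism $H\to H'$ carries $\ell$ to $\ell'$.

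\section{Basic results and a revisited proof}\label{basic}

\subsection{Counting short closed walks}

Let $c_4(G)$ be the number of $4$-cycles of $G$ and set
$$\sigma(G)=\sum_v(d_v-2)^2+4c_4(G).$$
Counting closed walks gives $\tr A^2=\sum d_v$ and $\tr A^4=8c_4+2\sum d_v^2-\sum d_v$. Hence
\begin{equation}\label{sigma}
\sigma(G)=\tfrac12\tr A^4-\tfrac72\tr A^2+4n .
\end{equation}

To treat the first three spectra together we use the matrix
$$M=A+\alpha(D-2I).$$
Its spectrum is equivalent to the adjacency spectrum for $\alpha=0$, to the Laplacian spectrum for $\alpha=-1$ and to the signless Laplacian spectrum for $\alpha=1$. If $\alpha=\pm1$ then $\tr M=\alpha\sum(d_v-2)$ and $\tr M^2=\sum(d_v-2)^2+\sum d_v$, so the spectrum determines $\sum(d_v-2)^2$.

Each of the four spectra determines the numbers of vertices and edges. So if $H(\ell)$ and $H'(\ell')$ are cospectral, then
\begin{equation}\label{euler}
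|V|-m=|V'|-m'.
\end{equation}

\subsection{Known results}

A \emph{linear set} is a set $\{a+t_1b_1+\dots+t_rb_r:\ t_i\in\n\}$ with $a,b_i\in\n^N$ and $r\geq0$. A \emph{Presburger formula} is built from linear equations and inequalities with integer coefficients, using Boolean operations and quantifiers over $\n$.

\begin{theorem}[\cite{GiS}]\label{presb}
A subset of $\n^N$ is defined by a Presburger formula if and only if it is a finite union of linear sets. These linear sets can be computed from the formula.
\end{theorem}

\begin{theorem}[{\cite[theorem 17.1]{Sch}}]\label{small}
Let $Bx\leq b$ be a system with integer coefficients in $N$ unknowns, and let $\Theta\geq1$ bound the absolute values of the minors of $(B\ b)$. If the system has an integer solution, it has one with entries at most $(N+1)\Theta$ in absolute value.
\end{theorem}

We also use the matrix-tree theorem and two facts from \cite{DH}. The Laplacian spectrum determines whether a graph is connected, and cycles are DS for the adjacency matrix and for the Laplacian.

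\subsection{Bounds on the frame of a mate}

\begin{proposition}\label{bound}
Let $H,H'$ be reduced frames and let $\Delta\geq2$ bound the degrees of $H$. Put $s=\sum_{v\in V}(d_v-2)^2+32m^2$. If $G=H(\ell)$ and $G'=H'(\ell')$ are cospectral for one of the first three spectra, then $|V'|\leq s+|V|$. If their complements are cospectral, then $|V'|\leq s+|V|+20\Delta^4+2$.
\end{proposition}

\begin{proof}
The $4$-cycles of $G$ lie in the union of the threads of length at most $4$, which has at most $4m$ edges. A $4$-cycle has two pairs of opposite edges, and two edges are opposite in at most two $4$-cycles. So $c_4(G)\leq8m^2$ and $\sigma(G)\leq s$.

An eigenvector of $M(G)$ for the eigenvalue $2$ is an affine function along each thread. It is determined by its values on $V$, so this eigenvalue has multiplicity at most $|V|$.

The frame $H'$ has at most $\sum_{v\in V'}(d_v-2)^2$ vertices of degree different from $2$. For the first three spectra this sum is at most $\sigma(G)$. Each vertex of degree $2$ of $H'$ gives a cycle component of $G'$, hence an eigenvalue $2$ of $M(G')$. This proves the first bound.

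Now suppose that $A-J$ and $A'-J$ are cospectral, with $n\geq2$. Let $\lambda_i$ and $\lambda_i'$ be the eigenvalues of $A$ and $A'$ in decreasing order. As $J$ is positive semidefinite of rank one, interlacing gives $\lambda_{i+1}\leq\lambda'_i\leq\lambda_{i-1}$ for $1<i<n$, and the multiplicities of $2$ in $A$ and $A'$ differ by at most $2$. For $j=2,4$ the total variation of $x^j$ on $[-\Delta,\Delta]$ is $2\Delta^j$, so
$$\sum_{1<i<n}|\lambda_i'^{\,j}-\lambda_i^j|\leq4\Delta^j .$$
Since $\tr A^2=\tr A'^2$, the case $j=2$ gives $\lambda_1'^2+\lambda_n'^2\leq6\Delta^2$. The case $j=4$ then gives $\tr A'^4\leq\tr A^4+40\Delta^4$. By (\ref{sigma}) we have $\sigma(G')\leq s+20\Delta^4$, and we conclude as before.
\end{proof}

With (\ref{euler}), this leaves finitely many frames $H'$, and the list does not depend on $\ell$.

\subsection{The characteristic polynomial of a subdivision}

We set $\Phi_G(z)=\det\big((1+z^2)I-zM\big)$. This is $z^n$ times the characteristic polynomial of $M$ at $z+z^{-1}$, so it is equivalent to the spectrum of $M$.

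Each edge of $H$ has two \emph{ends}; both ends of a loop are at the same vertex. Let $K$ be the $|V|\times2m$ incidence matrix of vertices and ends. Take a variable $w_e$ for each edge, and let $W$ be the block diagonal matrix, indexed by the ends, with blocks $W_e=\left(\begin{smallmatrix}0&w_e\\w_e&0\end{smallmatrix}\right)$. Define
$$g_v=1-\alpha(d_v-2)z-(d_v-1)z^2,\qquad
P_H(z;w)=\det\begin{pmatrix}\diag(g_v)&-(1-z^2)KW\\-K^T&I+W\end{pmatrix}.$$
This is a discrete version of the secular determinant of a metric graph \cite{KS}. It has integer coefficients, degree at most $2|V|$ in $z$ and degree at most $2$ in each $w_e$.

\begin{proposition}\label{formula}
i) We have $(1-z^2)^m\Phi_{H(\ell)}(z)=P_H\big(z;(z^{\ell_e})_{e\in E}\big)$.

ii) More generally, let $F\subset E$. Remove from $H(\ell)$ the edges and inner vertices of the threads outside $F$, and let $A_F$ be the adjacency matrix of what remains. Let $D$ keep the degrees of $H(\ell)$, and let the diagonal matrix $\Lambda$ count the removed ends at each vertex. If $w_e=z^{\ell_e}$ for $e\in F$ and $w_e=0$ otherwise, then
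$$P_H(z;w)=(1-z^2)^{|F|}\det\big((1+z^2)I-zA_F-\alpha z(D-2I)-z^2\Lambda\big).$$
\end{proposition}

\begin{proof}
We prove ii) by eliminating the inner vertices. Those of a thread $e\in F$ give a tridiagonal block of order $\ell_e-1$, with $1+z^2$ on the diagonal and $-z$ next to it. By induction on the order, its determinant is $(1-w_e^2)/(1-z^2)$. Cramer's rule gives the corner entries of its inverse. We find that the Schur complement subtracts, at the two ends of $e$, the matrix
$$\frac1{1-w_e^2}\begin{pmatrix}z^2-w_e^2&(1-z^2)w_e\\(1-z^2)w_e&z^2-w_e^2\end{pmatrix}
=z^2I+(1-z^2)W_e(I+W_e)^{-1}.$$
For $\ell_e=1$ this matrix accounts for the edge itself, and for $w_e=0$ it accounts for the contribution of $e$ to $z^2\Lambda$. Since $KK^T=\diag(d_v)$, the right-hand side in ii) equals
$$\det(I+W)\det\big(\diag(g_v)-(1-z^2)KW(I+W)^{-1}K^T\big)=P_H(z;w).\qedhere$$
\end{proof}

For $F\subset E$, let $i_v(F)$ be the number of ends of edges of $F$ at $v$, and let $\nu_H(F)$ be the number of vertices with $i_v(F)=1$. Put $\kappa=2$ if $\alpha=0$ and $\kappa=1$ otherwise.

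\begin{proposition}\label{coef}
Let $H$ have no vertex of degree $2$, and regard $P_H$ as a polynomial in $w$ over $\mathbb Z[z]$.

i) The coefficient of the monomial $w_e$ is nonzero if and only if $e$ is a loop.

ii) The coefficient of $\prod_{e\in F}w_e^2$ is nonzero, and its order at $z=0$ is $\kappa\,\nu_H(F)$.
\end{proposition}

\begin{proof}
The other Schur complement gives $P_H=\det(I-SW)\prod_vg_v$. Here $S$ has one block $\frac{1-z^2}{g_v}J-I$ for each vertex $v$, indexed by the ends at $v$. The linear part of $\det(I-SW)$ is $-\tr SW$, which proves i). The coefficient of $\prod_{e\in F}w_e^2$ in $\det(I-SW)$ is, up to sign, the principal minor of $S$ on the ends of $F$. So the coefficient in ii) is
$$\pm\prod_v\Big(1-i_v(F)-\alpha(d_v-2)z-\big(d_v-1-i_v(F)\big)z^2\Big).$$
A factor has order $0$ if $i_v(F)\neq1$, and equals $-(d_v-2)(\alpha z+z^2)$ otherwise.
\end{proof}

The spectrum of the complement is equivalent to $\Psi_G(z)=\det\big((1+z^2)I-z(A-J)\big)$. Take $\alpha=0$ and $\xi_v=2-d_v$. Define $\tilde P_H$ like $P_H$, with $\diag(g_v)$ replaced by $\diag(g_v)+z\xi\xi^T$.

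\begin{proposition}\label{compl}
If $G=H(\ell)$ has $n$ vertices and $w_e=z^{\ell_e}$, then
$$(1-z)^4(1-z^2)^m\Psi_G=\big((1-z)^4+nz(1-z)^2-(2|V|-2m+1)z^2\big)P_H+z^2\tilde P_H .$$
\end{proposition}

\begin{proof}
Let $R=(xI-A)^{-1}$ and $\varphi=\det(xI-A)$. From $(xI-A)\mathbf 1=(x-2)\mathbf 1+\xi$ we get
$$(x-2)^2\,\mathbf 1^TR\mathbf 1=n(x-2)-\xi^T\mathbf 1+\xi^TR\xi,\qquad \xi^T\mathbf 1=2|V|-2m .$$
Moreover $\det(xI-A+J)=\varphi\,(1+\mathbf 1^TR\mathbf 1)$ and $\det(xI-A+\xi\xi^T)=\varphi\,(1+\xi^TR\xi)$. Hence
$$(x-2)^2\det(xI-A+J)=\big((x-2)^2+n(x-2)-\xi^T\mathbf 1-1\big)\varphi+\det(xI-A+\xi\xi^T).$$
Put $x=z+z^{-1}$ and multiply by $z^{n+2}(1-z^2)^m$. Since $\xi$ vanishes at inner vertices, the elimination in proposition \ref{formula} applies to the last determinant too.
\end{proof}

\subsection{Lollipops without a $4$-cycle: revisited proof}

As an example we recover the easier part of \cite{HLZ,BJ}. The lollipop $L(p,k)$ is a cycle of length $p$ with a pendant path of length $k\geq1$. Take $\alpha=0$ and $p\neq4$, so that $\sigma=2$. A cospectral graph has no $4$-cycle and satisfies $\sum(d_v-2)=0$ and $\sum(d_v-2)^2=2$. It is therefore a lollipop $L(p',k')$ together with some cycles.

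An eigenvector of $L(p,k)$ for the eigenvalue $2$ would take the values $c,2c,\dots,(k+1)c$ along the path, starting from the leaf, and be constant on the cycle. The equation at the vertex of degree $3$ forces $c=0$. So there are no cycle components. Finally, proposition \ref{formula} gives
$$(1-z^2)^2\Phi_{L(p,k)}=(1-z^p)\big(1-2z^2-z^p+z^{2k+4}+2z^{p+2k+2}-z^{p+2k+4}\big).$$
The least exponent greater than $2$ with a negative coefficient is $p$. Thus $p'=p$ and $k'=k$.

\section{The mates of all subdivisions can be computed}\label{decide}

\subsection{Key theorem}

\begin{theorem}\label{main}
Fix one of the four spectra. Given a reduced frame $H$, one can compute finitely many reduced frames $H_i$, not necessarily distinct, and linear sets $R_i$ of pairs $(\ell,\ell')$ with the following property. For every admissible $\ell$, the mates of $H(\ell)$ are, up to isomorphism, exactly the graphs $H_i(\ell')$ with $(\ell,\ell')\in R_i$.
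\end{theorem}

\begin{proof}
By proposition \ref{bound} and (\ref{euler}), the reduced frame of a mate belongs to a finite list computable from $H$. Fix $H'$ in this list. By theorem \ref{presb}, it is enough to express ``$H'(\ell')$ is a mate of $H(\ell)$'' by a Presburger formula in $x=(\ell,\ell')$.

Admissibility is a system of linear inequalities. Isomorphism is a disjunction, over the finitely many isomorphisms $H\to H'$, of systems of equations $\ell_e=\ell'_f$.

Cospectrality means that
\begin{equation}\label{cosp}
(1-z^2)^{m'}P_H\big(z;(z^{\ell_e})\big)-(1-z^2)^{m}P_{H'}\big(z;(z^{\ell'_f})\big)=0 ,
\end{equation}
or, for complements, that the corresponding identity from proposition \ref{compl} holds. In both cases the identity has the form
$$\sum_{j=1}^{T}c_j(x)\,z^{\mu_j(x)}=0,$$
where $T$ and the integer affine functions $c_j,\mu_j$ are computable from $H$ and $H'$. The $c_j$ are constants in (\ref{cosp}). For complements they also involve the numbers of vertices, which are affine in $x$.

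This identity holds if and only if $\{1,\dots,T\}$ has a partition such that, on each part, the exponents $\mu_j(x)$ are equal and the coefficients $c_j(x)$ sum to zero. This is a finite disjunction of systems of linear equations.
\end{proof}

\begin{cor}
Let $H$ be a reduced frame and $\mathcal L$ a set of admissible vectors given by a Presburger formula. For each of the four spectra, the sets of $\ell\in\mathcal L$ for which $H(\ell)$ is DS, and is not DS, are computable finite unions of linear sets. It is decidable whether all, or all but finitely many, of these graphs are DS. If only one length varies, being DS is an eventually periodic property of that length.
\end{cor}

\begin{proof}
The graph $H(\ell)$ has a mate if and only if $(\ell,\ell')\in R_i$ for some $i$ and $\ell'$. Apply theorem \ref{presb}. Emptiness and finiteness can be read from a list of linear sets, and a finite union of linear subsets of $\n$ is eventually periodic.
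\end{proof}

\textbf{Remark.} Congruence conditions do occur. Write $C_p$, $P_p$ for the cycle and the path on $p$ vertices. For $k\geq3$ the graph $C_{2k}\cup2P_1$ has the adjacency mate $C_4\cup2P_{k-1}$. But $C_{2k+1}\cup2P_1$ is DS, since a cospectral graph has $2k+1$ edges and its shortest odd cycle has length $2k+1$.

\subsection{A finite test}

\begin{theorem}\label{test}
There is an absolute constant $C$ such that the following holds for each of the first three spectra. Let $G_0$ have $k\geq2$ edges and no isolated vertex. If every subdivision of $G_0$ with at most $k^{Ck^2}$ vertices is DS, then every subdivision of $G_0$ is DS.
\end{theorem}

\begin{proof}
Write $G_0=H(\ell^0)$ with $H$ reduced. Suppose that $H(\ell)$, with $\ell\geq\ell^0$, has a mate $H'(\ell')$ with $H'$ reduced. In proposition \ref{bound} we have $s\leq36k^2$, so $|V'|$ and $m'$ are $O(k^2)$. Consider the system in $N=m+m'$ unknowns made of:
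\begin{itemize}
\item the inequalities $\ell\geq\ell^0$ and those saying that $\ell'$ is positive and admissible;
\item every equality between two exponents in (\ref{cosp}) which holds for our pair;
\item for all $e\in E$ and $f\in E'$, whichever of $\ell_e=\ell'_f$, $\ell_e\leq\ell'_f-1$, $\ell_e\geq\ell'_f+1$ holds for our pair.
\end{itemize}
Every integer solution gives a subdivision of $G_0$ and a mate of it. Indeed, the second group preserves all cancellations in (\ref{cosp}), and the third preserves non-isomorphism.

The coefficients of the unknowns lie in $[-2,2]$ and the constant terms are $O(k^2)$. So all minors are at most $(N+1)!\,2^N\,O(k^2)$ in absolute value. Theorem \ref{small} gives a solution with entries $k^{O(k^2)}$.
\end{proof}

\section{Almost all subdivisions are determined by their Laplacian spectrum}\label{generic}

In this section $\alpha\in\{0,-1\}$ and $H$ is a connected reduced frame with $m\geq1$ edges. Cycles are DS, so in the proofs we assume that $H$ has no vertex of degree $2$. A property holds for \emph{almost all} $\ell$ if it holds outside finitely many affine hyperplanes of $\mathbb R^E$.

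\subsection{Full families}

A \emph{full family} consists of a reduced frame $H'$ and of lengths
$$\ell_e(t)=a_e+\langle\beta_e,t\rangle,\qquad\ell'_f(t)=a'_f+\langle\beta'_f,t\rangle,\qquad\beta_e,\beta'_f\in\n^m,$$
such that the $\beta_e$ are linearly independent and $H'(\ell'(t))$ is a mate of $H(\ell(t))$ for all $t\in\n^m$.

\begin{lemma}\label{full}
For almost all $\ell$, the reduced frame of every mate of $H(\ell)$ is the frame of a full family.
\end{lemma}

\begin{proof}
Consider a linear set $R_i$ of theorem \ref{main}. If its projection to the coordinates $\ell$ lies in no hyperplane, then $m$ of its generators have independent projections. Using only these generators gives a full family with frame $H_i$.
\end{proof}

Let $u=(u_1,\dots,u_m)$ be new variables. Every full family satisfies
\begin{equation}\label{ident}
(1-z^2)^{m'}P_H\big(z;(z^{a_e}u^{\beta_e})\big)=(1-z^2)^{m}P_{H'}\big(z;(z^{a'_f}u^{\beta'_f})\big).
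\end{equation}
Indeed, both sides are polynomials in $u$ over $\mathbb Q(z)$, and by (\ref{cosp}) they agree whenever every $u_i$ lies in the infinite set $\{1,z,z^2,\dots\}$.

\begin{proposition}\label{rigid}
If the frame $H'$ of a full family has no vertex of degree $2$, then $m'>m$.
\end{proposition}

\begin{proof}
Suppose $m'\leq m$. Since the $\beta_e$ are independent, distinct monomials in $w$ give distinct monomials in $u$ on the left of (\ref{ident}). By proposition \ref{coef} ii), the convex hull of the exponents of $u$ on the left is the parallelepiped $\sum_e[0,2]\beta_e$. It has dimension $m$, so $m'=m$ and the $\beta'_f$ are independent. The same argument on the right now gives
$$\sum_e[0,2]\beta_e=\sum_f[0,2]\beta'_f .$$
Comparing the edges of this polytope at the vertex $0$, we can identify $E'$ with $E$ so that $\beta'_e=\beta_e$. With $c_e=a'_e-a_e$, identity (\ref{ident}) becomes
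$$P_H(z;w)=P_{H'}\big(z;(z^{c_e}w_e)\big).$$
By proposition \ref{coef}, the two frames have the same loops, and
$$\kappa\,\nu_H(F)=\kappa\,\nu_{H'}(F)+2\sum_{e\in F}c_e\qquad(F\subset E).$$
For $F=\{e\}$ both values of $\nu$ are $0$ if $e$ is a loop and $2$ otherwise. So $c_e=0$, $\ell'(t)=\ell(t)$ and $\nu_H=\nu_{H'}$.

It remains to recover the frame from $\nu$. By (\ref{euler}) we have $|V|=|V'|$, so there is nothing to prove if $|V|=1$. Otherwise, let $E_v$ be the set of edges at $v$, and write $T^*$ for the set of edges of $T\subset E$ which are not loops. As $H$ is connected, every $E_v^*$ is nonempty. If $x$ is the indicator vector of $F$, then
$$\nu_H(F)=\sum_v\ \sum_{e\in E_v^*}x_e\prod_{f\in E_v\setminus\{e\}}(1-x_f).$$
This multilinear polynomial is determined by its values on $\{0,1\}^E$. The coefficient of $\prod_{e\in T}x_e$ in it is
$$(-1)^{|T|-1}\,|T^*|\cdot\big|\{v:\ T\subset E_v\}\big|.$$
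By downward induction on $T$, the two frames have equally many vertices with $E_v=T$ whenever $T^*\neq\emptyset$. This accounts for all vertices of $H$, hence for all those of $H'$. So the identification of the edges extends to an isomorphism of frames. Then $H(\ell(t))\cong H'(\ell'(t))$, contrary to the definition of a mate.
\end{proof}

\subsection{The adjacency spectrum}

\begin{theorem}\label{adj}
Let $H$ be a connected reduced frame. For almost all $\ell$, every adjacency mate of $H(\ell)$ has fewer vertices of degree $2$ than $H(\ell)$. If $H$ has maximum degree at most $3$, then $H(\ell)$ is determined by its adjacency spectrum for almost all $\ell$.
\end{theorem}

\begin{proof}
Take a full family, and choose $t$ so that all threads of $G=H(\ell(t))$ have length at least $7$. Suppose that $\psi$ is an eigenvector of $G$ for the eigenvalue $2$. It is affine along threads, so $|\psi|$ is maximal at some $v\in V$. The equation at $v$ reads $(2-d_v)\psi_v=\sum(\psi_{v'}-\psi_v)/\ell_e$, with one term for each end at $v$, where $v'$ is at the other end of the edge $e$. Hence $|d_v-2|\leq2d_v/7$, which is false for $d_v\neq2$.

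So the mate $G'$ has no cycle component, and $H'$ has no vertex of degree $2$. Proposition \ref{rigid} and (\ref{euler}) give $|V'|>|V|$, and the first assertion follows from lemma \ref{full}.

If all degrees of $H$ are $1$ or $3$, then $|V'|\leq\sigma(G')=\sigma(G)=|V|$, since $G$ has no $4$-cycle. So there is no full family.
\end{proof}

\subsection{The Laplacian spectrum}

When degrees are larger than $3$, the first moments allow mates with more threads. We exclude them by cutting the long threads of the mate and examining the pieces.

A \emph{cluster} is a connected graph $C$ with integers $\Lambda_v\geq0$ on its vertices, such that $h=\sum_v\Lambda_v\geq1$. Let $A_C$ and $L_C$ be its adjacency matrix and Laplacian. Let $k_v$ be the degree of $v$ in $C$, and put $d_v=k_v+\Lambda_v$, $D=\diag(d_v)$ and $\Lambda=\diag(\Lambda_v)$. We define $\Gamma_C(z)=\det Z(z)$, where
$$Z(z)=I+z(D-2I-A_C)+z^2(I-\Lambda)=zL_C+z(1-z)\Lambda+(1-z)^2I .$$
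Let $\tau(C)$ be the number of spanning trees of $C$. By the matrix-tree theorem,
\begin{equation}\label{one}
\Gamma_C(z)=h\,\tau(C)\,(1-z)+O\big((1-z)^2\big)\qquad(z\to1).
\end{equation}

\begin{lemma}\label{cluster}
Let the cluster $C$ be a tree with $d_v\neq2$ for some $v$. Suppose that $\Gamma_C=(1-z)\prod_i(1+q_iz)$ with all $q_i>0$; the product may be empty. Then exactly one vertex of $C$ has $d_v\neq2$, and $\Gamma_C(-1)\neq0$.
\end{lemma}

\begin{proof}
By (\ref{one}) we have $\prod(1+q_i)=h$. The coefficient of $z$ gives $\sum q_i-1=\sum(d_v-2)=h-2$. Thus $\prod(1+q_i)=1+\sum q_i$, and there is at most one factor. In all cases
$$\Gamma_C=(1-z)(1+qz),\qquad q=h-1\in\n .$$

Write $Z=I+zX+z^2Y$ and $\delta_v=d_v-2$, so that $X=\diag(\delta_v)-A_C$ and $Y=\diag(k_v-\delta_v-1)$. We expand $\log\det Z$ to order $3$, using $\sum k_v=2|C|-2$ and $\tr A_C^3=0$:
\begin{align*}
q-1&=\tr X=\textstyle\sum\delta_v,\\
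q^2+1&=\tr X^2-2\tr Y=\textstyle\sum(\delta_v^2+2\delta_v)+2,\\
q^3-1&=\tr X^3-3\tr XY=\textstyle\sum(\delta_v^3+3\delta_v^2+3\delta_v).
\end{align*}
These say that $q^j-1=\sum_v\big((d_v-1)^j-1\big)$ for $j=1,2,3$. Hence
\begin{equation}\label{quad}
f(q)=\sum_vf(d_v-1)
\end{equation}
for every polynomial $f$ of degree at most $3$ with $f(1)=0$.

Suppose $q\leq1$. Taking $f(x)=x(x-1)$ shows that every $d_v$ is $1$ or $2$. Taking $f(x)=x-1$ shows that exactly $1-q$ vertices have $d_v=1$. By hypothesis there is such a vertex, so $q=0$ and the lemma holds.

Suppose $q\geq2$, so that $\Gamma_C(-1)\neq0$. We first show that $d_v\leq q+1$ for all $v$. Since $Z(0)=I$ and $\Gamma_C$ has no root in $(-1/q,0]$, the matrix $Z=Z(-y)$ is positive definite for $0<y<1/q$. Its entries on edges are $y$, and its diagonal entries are
$$Z_{vv}=(1+y)^2-yd_v-y^2\Lambda_v\leq1+y+y^2 .$$
The neighbours of $v$ are pairwise non-adjacent. A Schur complement in the principal submatrix on $v$ and its neighbours therefore gives $Z_{vv}>k_vy^2/(1+y+y^2)$. It follows that
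$$(1+y)^2>yd_v+\frac{d_vy^2}{1+y+y^2}=\frac{d_v\,y\,(1+y)^2}{1+y+y^2}.$$
Letting $y\to1/q$ gives $d_v\leq q+1+1/q$, so $d_v\leq q+1$.

Now take $f(x)=x(x-1)(q-x)$ in (\ref{quad}). The left side is $0$ and no term on the right is negative, so $d_v\in\{1,2,q+1\}$ for all $v$. With $f(x)=x(x-1)$ we see that exactly one vertex has $d_v=q+1$. With $f(x)=x-1$ we see that none has $d_v=1$.
\end{proof}

\begin{theorem}\label{lap}
Let $H$ be any connected reduced frame. Then $H(\ell)$ is determined by its Laplacian spectrum for almost all $\ell$. In particular, every connected graph has a subdivision determined by its Laplacian spectrum.
\end{theorem}

\begin{proof}
By lemma \ref{full} it is enough to show that there is no full family. Suppose that there is one. Its mates are connected. They are not cycles, since $\sum(d_v-2)^2>0$. So $H'$ is connected and has no vertex of degree $2$.

Call an edge $f$ of $H'$ \emph{long} if $\beta'_f\neq0$ and \emph{short} otherwise. As in proposition \ref{rigid}, the exponents of $u$ on the left of (\ref{ident}) span $\mathbb R^m$. So there are $m+r$ long edges for some $r\geq0$.

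Remove the edges and inner vertices of the long threads from $H'(\ell'(t))$. The remaining graph does not depend on $t$. Each of its components $C$ is a cluster, with $\Lambda_v$ the number of removed ends at $v$. For $\alpha=-1$ we have $g_v=(1-z)\big(1+(d_v-1)z\big)$. Putting $u=0$ in (\ref{ident}) and applying proposition \ref{formula} ii), we get
\begin{equation}\label{prod}
\prod_C\Gamma_C(z)=(1-z^2)^r\prod_{v\in V}(1-z)\big(1+(d_v-1)z\big).
\end{equation}

By (\ref{one}), each $\Gamma_C$ has a simple root at $1$. So there are $|V|+r$ clusters. On the other hand, (\ref{euler}) gives
$$\sum_C\big(|V(C)|-|E(C)|\big)=|V'|-m'+(m+r)=|V|+r .$$
No term on the left exceeds $1$, so every cluster is a tree.

Each $\Gamma_C$ divides the right side of (\ref{prod}) and has constant term $1$. Each cluster contains a vertex of $H'$. So lemma \ref{cluster} applies to every cluster. A cluster is thus a tree containing exactly one vertex of $H'$, and there is no short edge. Moreover the left side of (\ref{prod}) does not vanish at $z=-1$, so $r=0$. Therefore $m'=m$, contradicting proposition \ref{rigid}.
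\end{proof}

Almost all trees have a mate \cite{Schw}. The opposite holds once the number of leaves is fixed.

\begin{cor}
Consider the connected graphs on $n$ vertices, up to isomorphism, with a fixed number of leaves and a fixed cyclomatic number, and assume that they exist for large $n$. A proportion $1-O(1/n)$ of them are DS both for the adjacency matrix and for the Laplacian.
\end{cor}

\begin{proof}
Only finitely many reduced frames occur, since $\sum(d_v-2)$ and the number of leaves are fixed. A frame with $m$ edges gives $\Theta(n^{m-1})$ graphs on $n$ vertices. For large $n$, only $O(n^{m-2})$ of them have their lengths in a given hyperplane. A vertex of degree at least $4$ can be split into two adjacent vertices of degree at least $3$, which increases $m$ and keeps both parameters. So the frames with the most edges have maximum degree at most $3$, and theorems \ref{adj} and \ref{lap} apply to them.
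\end{proof}

\section{Conclusion}

For the subdivisions of any fixed graph, the question of which are determined by their spectrum has a finite and computable answer, of the same form as for T-shape trees. For the Laplacian spectrum of a connected graph, the exceptions always lie in finitely many hyperplanes. The algorithm runs through all frames of bounded size, and we make no claim that it is practical as it stands.

The shape is fixed throughout, so these results do not settle the conjecture that almost all graphs are DS. Nor have we proved the adjacency version of theorem \ref{lap} when some degree exceeds $3$. Theorem \ref{main} decides it for each given frame, and theorem \ref{adj} shows that a counterexample needs mates with more threads. Connectivity cannot be dropped from that question, as $C_{2k}\cup2P_1$ shows.

\end{document}
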